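# Canonical Embeddings and Constant Hodge Structures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By Max Noether's theorem, a curve with very ample canonical bundle satisfies the infinitesimal Torelli theorem. Griffiths asked whether sufficient positivity of the canonical bundle has the same effect in higher dimension.

Let $S$ be a smooth complex projective surface with $K_S$ ample, and let $\Phi_p$ be the period map of weight $p$ on its Kuranishi space. By [Gri], the derivative of $\Phi_2$ is the cup product map
$$d\Phi_2:H^1(S,T_S)\longrightarrow \mathrm{Hom}(H^{2,0}(S),H^{1,1}(S)).$$
It is injective for hypersurface sections of high degree [Gre], but not for certain surfaces with $p_g=1$ (cf. [Ca1]).

Bauer and Catanese [BC] found generically smooth components of the moduli space on which the kernel has dimension at least two, although the general $K_S$ is *quasi very ample*: it defines a birational morphism which is an immersion outside a finite set. Garra and Zucconi [GZ] then obtained components with $K_S$ very ample and kernel of dimension at least one. Both series consist of irregular surfaces. In the positive direction, Reider's preprint [Re] treats regular, quadratically normal canonical surfaces without rational normal curves.

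We go further in three respects: the positivity of $K_S$, the dimension of the fibres, and the fundamental group.

A line bundle is *$k$-very ample* if its sections surject onto its restriction to every subscheme of length $\le k+1$. It is *$k$-jet ample* if the same holds for the subschemes with ideal $\prod\mathfrak m_{x_i}^{k_i}$, $\sum k_i=k+1$. For $k=1$ both notions mean very ample.

**Theorem 1.1.** *For all integers $d_1,d_2,d_3\ge 8$ there is an irreducible family of surfaces with $q=2$, $\chi(\mathcal O)=d_1d_2+d_1d_3+d_2d_3$ and $K^2=8\chi$, every member $S$ of which satisfies the following:*

1. *the Hodge structures of **all** weights are constant along a curve through the origin of the Kuranishi space; in particular $d\Phi_1\oplus d\Phi_2$ is not injective;*
2. *$K_S$ is $6$-very ample and $3$-jet ample;*
3. *the Kuranishi space is smooth of dimension $2(d_1+d_2+d_3)-1$, and the family contains all small deformations of $S$.*

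**Theorem 1.2.** *For every sufficiently large $m$ there is a surface $S$ with $q=0$ such that:*

1. *all fibres of $\Phi_2$ on the Kuranishi space have dimension at least three;*
2. *$K_S$ is very ample;*
3. *the Kuranishi space is smooth of dimension $2m+3$.*

**Theorem 1.3.** *There are surfaces $S$ with **finite fundamental group**, very ample $K_S$ and arbitrarily large $p_g$, such that the fibre of $\Phi_2$ through $S$ has dimension at least two.*

We do not decide whether infinitesimal Torelli can fail for a simply connected surface with very ample canonical bundle, or for one with $7$-very ample canonical bundle. In Theorem 1.3 we make no claim about a whole component of the moduli space.

The idea of discarding the varying part of a Hodge structure by taking invariants comes from [BC]. We apply it to divisors moving in a fixed threefold with an involution. For Theorem 1.1 the threefold is the one underlying Ein and Lazarsfeld's example with $\chi(\omega)=0$ [EL], and the divisors are those whose topology was studied in [DPS]. The other two theorems use Barth's pencil [Ba] and a fibre product over a Kummer surface, of the kind introduced in [BT]. Behind both constructions is the known fact that the Prym map has positive dimensional fibres along bielliptic loci (cf. [Na]).

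Section 2 contains preliminaries, and Theorem 1.1 is proved in section 3. In section 4 we construct a fibration of genus $9$, from which Theorems 1.2 and 1.3 are derived in sections 5 and 6.

## 2. Symmetry and constant periods

**Lemma 2.1.** *Let $X$ be a smooth projective threefold with an involution. Let $\hat S_t\to X$ be a holomorphic family of equivariant maps from smooth projective surfaces with involution, with smooth quotients $S_t$. Let $p=1$ or $2$. If all invariant holomorphic $p$-forms on $\hat S_t$ come from $X$, then the Hodge structure on $H^p(S_t)$ is locally constant.*

*Proof.* Pull-back of invariant classes $H^p(X,\mathbb C)^+\to H^p(S_t,\mathbb C)$ is a map of local systems. The subspace $H^{p,0}(S_t)$ is the image of the fixed space $H^{p,0}(X)^+$, so it is locally constant. Together with the cup product, it determines the Hodge structure. Q.E.D.

Let $\pi:S\to Y$ be a smooth $(\mathbb Z/2)^2$-cover with branch divisor $D=D_1+D_2+D_3$ and building data $2L_k\sim D_i+D_j$, where $\{i,j,k\}=\{1,2,3\}$. By [Ca2] and [Pa, Prop. 4.1],
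$$\pi_*\omega_S=\omega_Y\oplus\bigoplus_k\omega_Y(L_k),\qquad \pi_*T_S=T_Y(-\log D)\oplus\bigoplus_kT_Y(-\log D_k)(-L_k).\tag{1}$$

**Lemma 2.2.** *Let $\zeta\subset S$ be a finite subscheme. The cokernel of $\bigoplus_k\omega_Y(L_k)\to\pi_*(\omega_S|_\zeta)$ is $\omega_Y|_\eta$, for a subscheme $\eta\subset Y$ with $\pi^{-1}(\eta)\subset\zeta$.*

*Proof.* The source is the kernel of the trace $\pi_*\omega_S\to\omega_Y$. So the cokernel is $\omega_Y|_\eta$, where $I_\eta\omega_Y=\mathrm{Tr}(I_\zeta\omega_S)$. If $s\in I_\zeta\omega_S$, then $\mathrm{Tr}(as)\in I_\eta\omega_Y$ for all $a\in\pi_*\mathcal O_S$. Since $\pi_*\mathcal O_S$ is locally free and $\pi_*\omega_S=\mathcal Hom(\pi_*\mathcal O_S,\omega_Y)$, this gives $s\in I_\eta\omega_S$. Hence $I_\zeta\subset I_\eta\mathcal O_S$. Q.E.D.

**Remark 2.3.** Suppose $S$ belongs to a family over an $n$-dimensional manifold in which every isomorphism class occurs finitely often. Then the germ of the map to the Kuranishi space is finite, and so preserves dimensions. If also $h^1(T_S)\le n$, then the Kuranishi space is smooth of dimension $n$ and the map is open.

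## 3. Bidouble covers of an Abelian surface

Let $E$ be an elliptic curve. For $i=1,2,3$ take a line bundle $M_i$ of degree $d_i\ge8$ and a reduced divisor $B_i\in|2M_i|$. Assume $b_1+b_2+b_3\ne0$ for all $b_i\in B_i$. These data form an irreducible family.

Let $\pi_i:C_i\to E$ be the associated double covers, and put
$$\hat S=\{\pi_1(p_1)+\pi_2(p_2)+\pi_3(p_3)=0\}\subset C_1\times C_2\times C_3 .$$
At each point of $\hat S$ some $\pi_i$ is unramified. Therefore $\hat S$ is smooth, and the product $\iota$ of the three involutions acts freely on it. The quotient $S=\hat S/\iota$ is a bidouble cover
$$\pi:S\to A=\{x_1+x_2+x_3=0\}\subset E^3 .$$
Here $D_k=\{x_k\in B_k\}$, and $L_k=M_i\boxtimes M_j$ under the isomorphism $(x_i,x_j):A\cong E\times E$. The $L_k$ are ample, so $S$ is connected, with $q=2$, $p_g=1+\sum_{i<j} d_id_j$ and $K_S^2=D^2=8\sum_{i<j} d_id_j$.

**Proposition 3.1.** *$K_S$ is $6$-very ample and $3$-jet ample.*

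*Proof.* Let $\zeta$ be one of the subschemes to be tested. Its projections $\zeta_i\subset E$ have length at most $7<d_i$. Hence $H^0(L_k)$ surjects onto $L_k|_{\zeta_i\times\zeta_j}$, and so onto the restriction of $L_k$ to the scheme-theoretic image of $\zeta$. By Lemma 2.2, it remains to see that $H^0(\omega_A)\to\omega_A|_\eta$ is surjective, i.e. that $\eta$ has length at most one.

If $\zeta$ has length at most $7$, this holds because $\pi^{-1}(\eta)\subset\zeta$ has four times the length of $\eta$.

For jets, define the *weight* of a finite subscheme with ideal $I$ as $\sum_x\min\{k:\mathfrak m_x^k\subset I_x\}$. A fibre of $\pi$ has weight $4$, except over a double point of $D$, where its ideal is $(z_1^2,z_2^2)$ and its weight is $3$. Thus two distinct fibres have weight at least $6$.

Suppose $\eta$ has length two and contains a nilpotent $\epsilon\neq0$. By flatness, the product of $\epsilon$ with the local socle generator $1$, $z_1$ or $z_1z_2$ of the fibre is nonzero on $\pi^{-1}(\eta)$. This gives weight at least $8$, $6$ or $5$ respectively, since in the last case $\epsilon\in\mathfrak m_x^2$. As $\zeta$ has weight $4$, all these cases are excluded. Q.E.D.

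**Proposition 3.2.** *$h^1(T_S)=2(d_1+d_2+d_3)-1$.*

*Proof.* We have $T_A(-\log D_k)\cong\mathcal O_A\oplus\mathcal O_A(-D_k)$. By (1) and Kodaira vanishing, $H^1(T_S)=H^1(T_A(-\log D))$.

The $2\sum d_i$ components of $D$ have trivial normal bundle, so there is an exact sequence
$$0\to\mathbb C^2\to\mathbb C^{2\sum d_i}\to H^1(T_A(-\log D))\to H^1(T_A)\to\bigoplus_{D'\subset D}H^1(\mathcal O_{D'}(D')).$$
The kernel of the last arrow consists of the antilinear endomorphisms of $T_0A$ preserving the three lines $\ker dx_i$. It has dimension one. Q.E.D.

*Proof of Theorem 1.1.* Using the translations of $A$, normalize the data by $0\in B_1$ and $0\in B_2$. This leaves $2\sum d_i-1$ parameters. Since $\mathrm{Aut}(S)$ is finite, $S$ determines the cover $\pi$, and hence the normalized data, up to finitely many choices. So 3) follows from Remark 2.3 and Proposition 3.2, while 2) is Proposition 3.1.

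Now translate $(M_3,B_3)$. This amounts to keeping $X=C_1\times C_2\times C_3$ fixed and replacing $\hat S$ by $\{\sum\pi_i(p_i)=t\}$. The $1$-forms of $S$ are spanned by the $dx_i$. By (1), its $2$-forms are spanned by $dx_1\wedge dx_2$ and the spaces
$$H^0(L_k)=H^0(\Omega^1_{C_i})^-\otimes H^0(\Omega^1_{C_j})^- .$$
All these forms come from $X$. By Lemma 2.1 and Poincaré duality, all Hodge structures are constant in $t$. By Remark 2.3 the parameter $t$ traces a curve in the Kuranishi space. Q.E.D.

**Remark 3.3.** The value $6$ is exact for these surfaces. Since $p_g(A)=1$, two general fibres of $\pi$ impose dependent conditions on $|K_S|$.

## 4. A fibration with constant Prym variety

**Theorem 4.1 (Barth [Ba, §1]).** *Let $P$ be a general Abelian surface with a polarization of type $(1,2)$, and let $(C_\lambda)$ be the associated pencil.*

*The pencil has four base points. If one of them is the origin, they are $2$-torsion points and $\iota=-1$ preserves every member. There are twelve singular members, each irreducible with a single node, located at one of the other $2$-torsion points. Each smooth member is a double cover of the elliptic curve $E_\lambda=C_\lambda/\iota$, ramified at the base points.*

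*Conversely, every double cover $C\to E$ of an elliptic curve branched at four points embeds in $P=J(C)/E$ as a curve of type $(1,2)$. The two constructions are mutually inverse.*

Let $\tilde P$ be the blow-up of the base points, and let $\pi:\tilde P\to Y=\tilde P/\iota$ be the quotient map. Then $Y$ is a K3 surface with twelve nodes. It has an elliptic fibration with integral fibres, whose class we denote by $E$. The exceptional curves give disjoint sections $e_0,\dots,e_3$ missing the nodes, and $\pi$ is branched on $D_1=\sum e_i$ and the nodes.

Let $\Lambda=\{u\in\mathbb Z^4:\sum u_i=0\}$, with roots $\epsilon_i-\epsilon_j$ and norm $|u|^2=\sum u_i^2$. Each $u\in\Lambda$ gives $u(\lambda)=\sum u_ie_i\in\mathrm{Pic}^0(E_\lambda)$, and hence a fibrewise translation $\tau_u$ of $Y$. Since sections have square $-2$,
$$\tau_u(e_j)\sim e_j+\textstyle\sum u_ie_i+(2u_j+|u|^2)E.\tag{2}$$
Intersecting with $e_j$, we see that for $u\ne0$ the section $u(\lambda)$ has $|u|^2-2$ zeros, counted with multiplicity.

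Let $\mathcal R$ be the moduli stack of double covers $C\to E$ with four ordered branch points. It is étale over $\mathcal M_{1,4}$ and has dimension $4$. It dominates the $3$-dimensional moduli space $\mathcal A$ of the surfaces $P$, and the fibres are given by the pencils. Let $\Delta_u\subset\mathcal R$ be the locus where $\sum u_ie_i\sim0$.

**Lemma 4.2.** *a) Let $P$ be very general. Then all zeros of each $u\ne0$ are simple and lie on smooth fibres, and independent vectors have no common zero.*

*b) For $u$ outside finitely many lines, every component of $\Delta_u$ dominates $\mathcal A$.*

*Proof.* The divisor $\Delta_u$ is smooth, and $\Delta_u\cap\Delta_{u'}$ has dimension at most $2$ for independent $u,u'$. Together with generic smoothness, this gives a) on the smooth fibres.

For a nodal member, identify the smooth locus of $E_\lambda$ with $\mathbb C^*$. The normalization of $C_\lambda$ is the double cover of $\mathbb P^1$ branched at $0,\infty,e_0,\dots,e_3$, and its Jacobian is isogenous to $P$. A relation $\prod e_i^{u_i}=1$ leaves only two moduli, so it does not occur for very general $P$.

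A component of $\Delta_u$ which does not dominate $\mathcal A$ is a union of pencils. By (2), these pencils do not have the form described in Theorem 4.1. Such pencils lie in a proper closed subset of $\mathcal R$. Each of its finitely many divisorial components lies in $\Delta_u$ for at most one line of vectors $u$. Q.E.D.

Fix a very general $P$. For $\sigma\in2\Lambda$ consider the thirteen vectors $u_{ij}=\sigma+\epsilon_j-\epsilon_i$, where $u_{ii}=\sigma$. By avoiding finitely many proper affine subspaces, we choose $\sigma$ so that:

$(*)$ *these thirteen vectors satisfy the conclusion of 4.2 b) and are pairwise independent, and none lies in a plane spanned by two roots.*

We take $|\sigma|$ sufficiently large, in particular $|\sigma|^2>34$.

Let $Z$ be the normalized fibre product of $\pi$ and $\tau_\sigma\circ\pi$, with its involution $g=(\iota,\iota)$ and fibration $f:Z\to\mathbb P^1$. For smooth $C_\lambda$ the fibre is
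$$F_\lambda=\{(p,q)\in C_\lambda\times C_\lambda:\ \pi(p)-\pi(q)=\sigma(\lambda)\},$$
a curve of arithmetic genus $9$.

By Lemma 4.2, $D_1$ and $D_2=\tau_\sigma(D_1)$ meet transversally. Over a point of $D_1\cap D_2$, the surface $Z$ has local coordinates $z_1,z_2$, where $z_i^2$ is an equation of $D_i$. Over a node of $Y$, it consists of two copies of the germ of $\tilde P$. Thus $Z$ is smooth. The points just described are the critical points of $f$, all nondegenerate, and they are also the fixed points of $g$.

The double cover $Z/g\to Y$ is étale over the nodes and branched on $D_1+D_2\sim2L$. Since $\mathrm{Pic}(Y)$ is torsion free, (2) gives
$$L\sim\tau_{\sigma/2}(D_1)+|\sigma|^2E.\tag{3}$$
As $D_1$ is relatively very ample, $L$ is very ample for large $|\sigma|$, and $h^0(L)=4|\sigma|^2-2$.

Let $W=H^0(\Omega^1_{P\times P})$. On each fibre, $W$ injects into the anti-invariant differentials. Comparing ranks,
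$$(f_*\omega_{Z/\mathbb P^1})^-=W\otimes\mathcal O_{\mathbb P^1}.\tag{4}$$
The space $W$ generates the cotangent space of the fibre at noncritical points, and that of $Z$ at critical points. So the forms $\alpha\wedge d\lambda$, $\alpha\in W$, define a map
$$\gamma:Z\dashrightarrow\mathbb P^3$$
whose base scheme is the reduced set of critical points. This map factors through $Z/g$.

Let $t_i(\lambda)\in\mathbb P(T_0P)$ be the tangent direction of $C_\lambda$ at the $i$-th base point. Each map $\lambda\mapsto t_i(\lambda)$ is bijective.

**Definition 4.3.** A value $\lambda$ is *admissible* if $C_\lambda$ is smooth, the $t_i(\lambda)$ are distinct, $2\sigma(\lambda)\ne0$, and $F_\lambda$ has at most one node. We then write $F'_\lambda$ for the normalization of $F_\lambda/g$.

**Lemma 4.4.** *A general $\lambda$ is admissible, and so is every zero of $u_{10}$. If $\lambda$ is admissible, then:*

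1. *$\gamma$ embeds $F'_\lambda$;*
2. *$\gamma(F'_\lambda)\cap\gamma(F'_\mu)=\emptyset$ for general $\mu$.*

*Proof.* Let $C_\lambda$ be smooth, and fix a nonzero vector field on $E_\lambda$. Its lift to $C_\lambda$ is a meromorphic function $v:C_\lambda\to T_0P$. It satisfies $v\circ\iota=-v$, has no zeros, and has simple poles at the ramification points. In these terms
$$\gamma(p,q)=[v(p):v(q)].$$
Moreover $[v]=s\circ\pi$, where $s:E_\lambda\to\mathbb P(T_0P)$ is given by the degree two line bundle $M$ of the double cover, and $s(e_i)=t_i(\lambda)$.

If $t_i=t_j$ with $i\neq j$, then $M\sim e_i+e_j$, whence $e_i+e_j\sim e_k+e_l$ for the complementary pair. The first assertion now follows from $(*)$ and Lemma 4.2.

Let $\lambda$ be admissible. The canonical map $[v:1]$ of $C_\lambda$ separates the four points of the ramification divisor, which is a canonical divisor. So $C_\lambda$ is not hyperelliptic, and $v$ is injective outside its poles.

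1) Consider the double cover $F'_\lambda\to E_\lambda$, $x=\pi(p)$. The two points over a non-branch point $x$ have distinct images $[a:\pm b]$, with $a,b\ne0$. Furthermore $([a],[b])=(s(x),s(x-\sigma))$. This map embeds $E_\lambda$, since $2\sigma(\lambda)\neq0$ means that the two pencils of degree two differ.

The ramification points have distinct images $[t_i:0]$ or $[0:t_j]$. There the vanishing component has a simple zero, so $\gamma$ is an immersion.

2) The quadric $\{[a:b]:a\wedge b=0\}$ is ruled by the lines $\ell_t=\{[a:b]:a,b\in t\}$, for $t\in\mathbb P(T_0P)$. The curve $\gamma(F'_\lambda)$ meets at most eight of them: those with $t=t_i(\lambda)$, and those with $t=s(x)$ where $x+(x-\sigma)\sim M$.

It also misses the two lines $\{[a:\pm a]\}$. Indeed, $v(p)=\pm v(q)$ would force $\sigma(\lambda)=0$, and over a node the two directions are distinct.

Since $\sigma$ has more than $32$ zeros, there is a zero $\mu$ for which no $t_i(\mu)$ is among the eight directions above. Blow up the critical points, so that $\gamma$ becomes a morphism. The fibre over $\mu$ then consists of the curves $q=p$ and $q=\iota p$ and four exceptional curves. These map to the lines $\{[a:\pm a]\}$ and $\ell_{t_i(\mu)}$. So the image of this fibre misses $\gamma(F'_\lambda)$, and by properness so does the image of the general fibre. Q.E.D.

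## 5. Torelli fibres

Let $m\ge2$. By Lemma 4.4 we may choose admissible values $\lambda_1,\dots,\lambda_{2m}$ whose curves $\gamma(F'_{\lambda_j})$ are pairwise disjoint, in either of two ways:

* **Case I.** All $F_{\lambda_j}$ are smooth.
* **Case II.** $m=2$, $\lambda_1$ is a zero of $u_{10}$, and the other three fibres are smooth.

Let $C_h$ be the curve $w^2=h(\lambda)$ branched at the $\lambda_j$. Put
$$\hat S=Z\times_{\mathbb P^1}C_h\subset Z\times C_h,$$
and let $\hat g$ act by $g$ and $w\mapsto-w$.

In Case I, $\hat S$ is smooth, $\hat g$ acts freely, and we set $S=\hat S/\hat g$.

In Case II, $\hat S$ has one node $y$. This is the only fixed point of $\hat g$, which acts there as $-1$ on $(z_1,z_2,w)$. We blow up $y$ and let $S$ be the quotient. Then $S$ is smooth, and the exceptional conic gives a $(-4)$-curve $Q\subset S$.

In both cases $S$ contains the curves $F'_{\lambda_j}$.

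The direct image of $\mathcal O_{\hat S}$ on $Z$ is $\mathcal O_Z\oplus f^*\mathcal O(-m)$. Taking invariants, and using (4) and the ampleness of $L$, we obtain $q(S)=0$ and $H^0(K_S)=V^+\oplus V^-$, where
$$V^+=H^0(K_Z)^+=H^0(\omega_Y)\oplus H^0(L),\qquad V^-=W\otimes H^0(\Omega^1_{C_h}).\tag{5}$$
In particular $p_g(S)=4|\sigma|^2+4m-5$.

**Proposition 5.1.** *$K_S$ is very ample.*

*Proof.* The subspace $H^0(L)$ has base locus $\bigcup F'_{\lambda_j}$, along which it vanishes simply. Outside this locus it defines the projection to $Y$. Since $L$ is very ample and $\omega_Y$ is trivial, $V^+$ embeds $Z/g$.

*Outside the fibres over the $\lambda_j$.* The double cover $S\to Z/g$ is ramified only at the critical points. At the other points $V^-$ generates $K_S$, and so separates the two sheets. At the critical points it generates $\mathfrak m K_S$, and so separates tangent vectors.

*Along the $F'_{\lambda_j}$.* By Lemma 4.4 and our choice of the $\lambda_j$, the space $V^-$ embeds the union of these curves. Since $V^+$ vanishes simply along them, the canonical map is an immersion there. This settles Case I.

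*Along $Q$.* Write the canonical forms as odd functions times a generator of $\omega_{\hat S,y}$. Their linear parts span $\langle z_1,z_2,w\rangle$, so $Q$ is embedded as a conic. This curve is the whole preimage of a point of $Y$, which completes the proof of injectivity. At a point of $Q\setminus F'_{\lambda_1}$, one of the local coordinates $z_1^2,z_2^2$ of $Y$ is an equation of $Q$. Hence $H^0(L)$ separates the normal direction. Q.E.D.

The group $(\mathbb Z/2)^2$ acts on $S$. The quotient is $Y$, blown up at one point in Case II, and the branch curves on $Y$ are $D_1$, $D_2$ and $D_3=\sum E_{\lambda_j}$. The groups $\mathrm{Aut}(S)$ and $\mathrm{Aut}(Y,L)$ are finite. Therefore $S$ determines $P$ and the set $\{\lambda_j\}$ up to finitely many choices, and Remark 2.3 applies.

**Proposition 5.2.** *The fibre of $\Phi_2$ through $S$ has dimension at least $3$ in Case I, and at least $2$ in Case II.*

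*Proof.* Move the $\lambda_j$ by an element of $PGL_2(\mathbb C)$ near the identity, fixing $\lambda_1$ in Case II. The threefold $Z\times C_h$ does not change, and $\hat S$ moves inside it. By (5), all invariant $2$-forms come from the threefold. Apply Lemma 2.1 and Remark 2.3. Q.E.D.

**Proposition 5.3.** *In Case I, $h^1(T_S)\le2m+3$ for large $m$ and $|\sigma|$.*

*Proof.* Formula (1) extends across the nodes of $Y$ as an equality of reflexive sheaves. Write $\pi_*\mathcal O_{\tilde P}=\mathcal O_Y\oplus\mathcal O_Y(-\mathcal M)$, so that $2\mathcal M\sim D_1$. Up to translations of $Y$, both $L_1$ and $L_2$ are $\mathcal M+mE$, and by (3) $L_3$ is $2\mathcal M+|\sigma|^2E$.

The divisor $D_k-L_k$ has negative degree on each component of $D_k$. So $H^1(T_Y(-\log D_k)(-L_k))$ injects into $H^1(T_Y(-L_k))$. To dispose of these summands, it suffices to show
$$H^1(\mathcal G_a(-cE))=0\quad\text{for }c\gg0,\qquad\text{where }\mathcal G_a=T_Y(-a\mathcal M),\ a=1,2 .$$

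The sheaf $\mathcal G_1$ is the anti-invariant part of $\pi_*T_{\tilde P}$. The sheaf $\mathcal G_2$ is a summand of $\pi_*T_{\tilde P}(-R)$, where $R$ is the ramification curve. Each $C_\lambda$ is stable, so $H^0(T_{\tilde P}|_{C_\lambda})$ injects into the sections of the trivial normal bundle. These sections are invariant, and no nonzero one vanishes on $R$.

Hence $\mathcal G_a$ has no sections on any fibre. Its direct image on $\mathbb P^1$ is then zero and its first higher direct image is locally free. The vanishing follows.

The remaining space $H^1(T_Y(-\log D))$ injects into $H^1(T_{Y'}(-\log D'))$, where $Y'$ is the smooth K3 surface and $D'$ is $D$ together with the twelve exceptional curves. The sections of the normal bundles of the components of $D'$ contribute $2m$ dimensions. The image in the $20$-dimensional space $H^1(T_{Y'})$ annihilates the classes of $E$, the $e_i$ and the exceptional curves. These $17$ classes are independent, so the image has dimension at most $3$. Q.E.D.

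*Proof of Theorem 1.2.* Take $S$ as in Case I. Varying $P$ and the $\lambda_j$ slightly gives a family with $2m+3$ parameters. By Proposition 5.3 and Remark 2.3, the Kuranishi space is smooth and is covered by this family. The proof of Proposition 5.2 applies to every member, and Proposition 5.1 gives 2). Q.E.D.

## 6. Examples with finite fundamental group

In view of (5) and Propositions 5.1 and 5.2, Theorem 1.3 follows from the next result.

**Theorem 6.1.** *In Case II the group $\pi_1(S)$ is finite.*

We use the following variant of Zariski's theorem on line sections.

**Lemma 6.2.** *Let $\mathcal H\subset\mathbb C^n$ be a locally finite union of affine hyperplanes with finitely many directions. Let $\ell$ be a line which is parallel to none of them and misses their pairwise intersections. Then $\pi_1(\ell\setminus\mathcal H)\to\pi_1(\mathbb C^n\setminus\mathcal H)$ is surjective.*

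*Proof.* The image contains a meridian of each hyperplane, and the meridians normally generate. So it suffices to show that the image is normal.

Project along $\ell$. Any loop is homotopic to a piecewise linear one whose projection avoids the images of the pairwise intersections. Over the projected loop, the punctures in the fibres stay distinct, form a locally finite set, and move with uniformly bounded speed. Their motion therefore extends to an isotopy of $\mathbb C$. It follows that the loop normalizes the image. Q.E.D.

From now on $\pi:C\to E$ denotes the double cover at $\lambda_1$. Let $F$ be a smooth fibre of $f$ near $F_{\lambda_1}$, and let $\mathcal K\subset\pi_1(F)$ be the normal subgroup generated by all vanishing cycles of $f$. Then $\Pi=\pi_1(F)/\mathcal K$ is a quotient of $\pi_1(F_{\lambda_1},y)$. With base points the images of $y$, put
$$\Gamma=\{(a,b)\in\pi_1(C)\times\pi_1(C):\pi_*a=\pi_*b\}.$$

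**Lemma 6.3.** *The surjection $\pi_1(F_{\lambda_1},y)\to\Pi$ factors through the natural map $\pi_1(F_{\lambda_1},y)\to\Gamma$, which is surjective.*

*Proof.* Write $E=\mathbb C/\Lambda_E$ and $e_0=0$. In $\mathbb C^4$, with coordinates $(e,x)=(e_1,e_2,e_3,x)$, let $\mathcal H$ consist of the hyperplanes
$$e_i-e_j\in\Lambda_E\ \ (i\ne j;\ \text{first kind}),\qquad x+e_j-e_i\in\Lambda_E\ \ (\text{second kind}).$$
The divisor $\sum[e_i]$ has a square root on $E\times\mathbb C^3$ extending the one that defines $C$. So $C$ extends to a family of double covers $C_e\to E$ off the hyperplanes of the first kind. The curves
$$F_{e,x}=\{(p,q)\in C_e\times C_e:\pi(p)-\pi(q)=x\}$$
form a smooth family over $\mathbb C^4\setminus\mathcal H$, and acquire nodes along the hyperplanes of the second kind.

By $(*)$, the members of $\mathcal H$ cut distinct hyperplanes on $H=\{x=\sum\sigma_ie_i\}$. Lemma 6.2, applied to a general line in $H$, shows that
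$$\pi_1(H\setminus\mathcal H)\to\pi_1(\mathbb C^4\setminus\mathcal H)\quad\text{is surjective.}\tag{6}$$

Call a point of $\mathcal R$ *good* if its pencil is as in Theorem 4.1 and $D_1,D_2$ meet transversally on smooth fibres. This is a Zariski open condition. By $(*)$, the points of $\Delta_{u_{ij}}$ which are not good form a set of dimension at most $2$. Hence, for all but finitely many elliptic curves, good points are dense in the corresponding $2$-dimensional fibre of $\Delta_{u_{ij}}\to\mathcal M_{1,1}$.

Our $E$ is not one of the exceptions. Indeed, the points of $\Delta_{u_{10}}$ over the exceptional curves form a surface, which the very general pencil misses. So the general point of $H$ is good, as is the general point of its intersection with any hyperplane of the second kind.

At a good point of $H\setminus\mathcal H$, the curve $F_{e,x}$ is a fibre of its own surface $Z_e\to\mathbb P^1$. The normal subgroup generated by the vanishing cycles is the kernel of $\pi_1(F_{e,x})\to\pi_1(Z_e\setminus F_\infty)$, for any other smooth fibre $F_\infty$. By Ehresmann's theorem these subgroups are locally constant. By (6), they extend to a locally constant family of normal subgroups $\mathcal K_{e,x}\subset\pi_1(F_{e,x})$ over all of $\mathbb C^4\setminus\mathcal H$.

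Consider a hyperplane of the second kind. Near a general point of its intersection with $H$, the group $\mathcal K_{e,x}$ contains the cycles vanishing along the hyperplane, because these are vanishing cycles of $Z_e$. The smooth points of $\mathcal H$ on this hyperplane form a connected set, so the same holds near all of them.

Finally, fix $e$ with $C_e=C$ and let $x$ vary. By $(*)$ and Lemma 4.2, this line meets $\mathcal H$ only at smooth points. The total space
$$X=\{(p,q,x)\in C\times C\times\mathbb C:\pi(p)-\pi(q)=x\}$$
is the covering of $C\times C$ with group $\pi_1(X)=\Gamma$. The map $X\to\mathbb C$ is proper with nondegenerate critical points. Thus $X$ is obtained, up to homotopy, by attaching $2$-cells to a smooth fibre along vanishing cycles (cf. [DPS]). We have just shown that all these cycles lie in $\mathcal K_{e,x}$. Q.E.D.

*Proof of Theorem 6.1.* Let $N=\ker(\pi_1(C)\to\pi_1(E))$. Let $N_1,N_2\subset\Pi$ be the images of $N\times1$ and $1\times N$. They are normal subgroups which commute with each other.

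Both projections $Z\to\tilde P$ are local isomorphisms over the twelve nodes of the members of the pencil. So each projection of $\mathcal K$ contains all vanishing cycles of $\tilde P\to\mathbb P^1$. This fibration has a section, so these cycles normally generate $\ker(\pi_1(C)\to\pi_1(P))$. Hence $\Pi/N_1$ and $\Pi/N_2$ are quotients of $\pi_1(P)$, and are Abelian.

It follows that $[\Pi,\Pi]\subset N_1\cap N_2$, which is central in $N_1N_2$. Thus $N_1N_2$ is nilpotent. The kernel of $H_1(C)\to H_1(P)$ contains the transfer of $H_1(E)$, so $\Pi/N_1N_2$ is a quotient of $H_1(E)/2H_1(E)$. Therefore $N_1N_2$ has finite index in $\Pi$ and is finitely generated.

The fibres of $\hat S\to C_h$ are reduced and connected, and vanishing paths in $\mathbb P^1$ lift to $C_h$. This gives an exact sequence
$$\Pi\to\pi_1(\hat S,y)\to\pi_1(C_h)=\mathbb Z^2\to1 .$$
Contracting $Q$ does not change the fundamental group. Since $\hat g$ fixes $y$, the map
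$$\psi:\pi_1(\hat S,y)\to\pi_1(\hat S/\hat g)=\pi_1(S)$$
is surjective [Ar], and it satisfies $\psi\circ\hat g_*=\psi$. As $\hat g$ acts by $-1$ on $\mathbb Z^2$, the image of $\Pi$ has index at most $4$ in $\pi_1(S)$.

Now $N$ is the fundamental group of $C\times_E\mathbb C$, a double cover of $\mathbb C$ with involution $\iota$. Hence $\iota$ acts by $-1$ on $N^{ab}\otimes\mathbb Q$. Since $\hat g$ acts on $\Gamma$ by $(\iota_*,\iota_*)$, the Abelianization of the image of $N_1N_2$ in $\pi_1(S)$ is generated by torsion elements, and so is finite. A finitely generated nilpotent group with finite Abelianization is finite. This image has finite index in $\pi_1(S)$, which is therefore finite. Q.E.D.

**Remark 6.4.** These surfaces are not simply connected: the double fibres over $\lambda_2,\lambda_3,\lambda_4$ give a surjection $\pi_1(S)\to(\mathbb Z/2)^2$.
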